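\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}

\def\C{{\mathbb C}}
\def\D{{\mathbb D}}
\def\E{{\mathbb E}}
\def\cD{{\cal D}}
\def\cQ{{\cal Q}}
\def\cT{{\cal T}}
\def\Pic{{\rm Pic}}
\def\Span{{\rm Span}}
\def\qh{\widehat{q}}

\title{Sigma Function in the Limit of Large Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Jacobian of a curve is an orbit of the KP-hierarchy in the universal Grassmann manifold. We prove that the Haar measures of a sequence of Jacobians converge, up to gauge, to Pickrell's unitarily invariant measure if and only if the Bergman kernels converge to that of the coordinate disc. In that case the sigma function, expanded at a uniformly distributed point, converges in law to a universal tau function whose Schur coefficients are the minors of an explicit random matrix. The condition is verified for open sets of $(n,s)$-curves and for typical curves of large genus.
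\end{abstract}

\section{Introduction}

The aim of this paper is to determine the distribution of all the expansion coefficients of the sigma function when the genus is large.

In Sato's theory \cite{S,SW} a point of the universal Grassmann manifold (UGM) determines a tau function $\tau(t)=\sum\xi_\lambda s_\lambda(t)$ of the KP-hierarchy. Here $s_\lambda$ are the Schur functions and $\xi_\lambda$ are the Pl\"ucker coordinates. Nakayashiki \cite{N1} identified the tau function of the affine ring of an $(n,s)$-curve. Up to the exponential of a linear form it is
\[
e^{\qh(t)/2}\sigma(Bt),
\]
where the quadratic form $\qh$ and the matrix $B$ come from expansions of algebraic differentials at $\infty$. In this way the expansion of $\sigma$ is reduced to the position of a point in UGM.

The sigma function has since been constructed for all curves \cite{KS}. Expansions at arbitrary points of the Jacobian were studied in \cite{HE,N2}, and integrality of the coefficients in \cite{O}. These results concern one curve at a time. They do not tell how the Jacobian is situated in UGM as the genus grows, nor what values the coefficients typically take.

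We answer these questions by an equidistribution theorem. For a series with $\tau(0)\neq0$ put
\[
\tau^\circ(t)=\frac{\tau(t)}{\tau(0)}\exp\Big(-\sum_k t_k\,\partial_k\log\tau(0)\Big).
\]
This removes the factors which do not affect the corresponding solution of the KP-hierarchy. Consider the curves
\begin{equation}\label{ns}
y^n=x^s+1+\sum_{ni+sj<ns}\lambda_{ij}x^iy^j,\qquad \sum|\lambda_{ij}|\le\delta,
\end{equation}
where $n<s$ are coprime and $\delta>0$ is a small absolute constant. Let $u$ be uniformly distributed on the Jacobian. We show that, as $n\to\infty$,
\begin{equation}\label{intro}
\Big(e^{\qh(t)/2}\sigma(u+Bt)\Big)^\circ\longrightarrow
\Big(\sum_{\lambda=(\alpha|\beta)}(-1)^{\sum\beta_j}\det(a_{\alpha_i+1,\beta_j})\,s_\lambda(t)\Big)^\circ
\end{equation}
in law. Here $(\alpha|\beta)$ is the Frobenius notation and $(a_{ij})$ is the infinite random matrix whose $k\times d$ corner $A$ has density proportional to $\det(1+A^*A)^{-k-d}$. Its law is Pickrell's invariant measure \cite{P}. Thus the limit does not depend on $\{\lambda_{ij}\}$, in contrast to the expansion at $u=0$.

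This is a special case of Theorem \ref{main}, which applies to arbitrary curves. It says that the limit is the right hand side of (\ref{intro}) exactly when the Bergman kernels tend to the Bergman kernel of the coordinate disc. No other assumption on the curves is needed. The condition also holds at a typical point of a Weil--Petersson typical curve. The Jacobian of such a curve therefore approximates any given jet of a solution of the KP-hierarchy, with a frequency which we determine.

The crucial point of the proof is the following. The zeros of the wave function form a determinantal point process. In the limit they become the zeros of a Gaussian power series, by the theorem of Peres and Vir\'ag \cite{PV}. An estimate independent of the genus shows that the zeros outside the disc leave no trace on ratios of wave functions. We then prove a rigidity theorem: translation invariance and the linear relations given by the Riemann--Roch theorem determine the joint law of all the wave functions.

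Let us mention related work. Theta functions of infinite genus were constructed in \cite{MT,FKT} for surfaces with rapidly shrinking handles, and limits of real hyperelliptic theta functions were studied in \cite{V,El}. These are different regimes from ours. The convergence of Bergman kernels in towers of coverings is a theorem of Kazhdan; see \cite{R,Mc,BSW}. In our setting it gives the mean density of the zeros of $\tau$, whereas Theorem \ref{main} gives the whole law of $\tau$. Point processes on a fixed curve were related to bosonization in \cite{B,Z}. Our proof uses a variance computation of Ermakov and Zolotukhin \cite{EZ}, and the idea that random projections are asymptotically Gaussian \cite{DF}. For $(n,s)$-curves with bounded $n$ the condition fails. There we prove that subsequential limits exist but do not identify them.

The paper is arranged in the following way. Section 2 recalls UGM and Pickrell's measure. Section 3 embeds the Jacobian in UGM and states the main theorem. The estimate for wave functions is proved in section 4, and their limits are constructed in section 5. The rigidity theorem is proved in section 6 and the proof of the main theorem is completed in section 7. Section 8 contains the applications.

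\section{Universal Grassmann Manifold}

We only need the big cell of UGM \cite{S,SW,N1}. It consists of the subspaces $U\subset\C((z))$ which have a basis of the form
\[
\xi_j=z^{-j}+\sum_{i\ge1}a_{ij}z^i,\qquad j\ge0 .
\]
This basis is called the normalized frame. We give the big cell the product topology in the coordinates $a_{ij}$. The tau function of $U$ is
\[
\tau(t;U)=\sum_{\lambda=(\alpha|\beta)}(-1)^{\sum\beta_j}\det(a_{\alpha_i+1,\beta_j})\,s_\lambda(t).
\]
It satisfies $\tau([z];U)=\xi_0$, where $[z]=(z,z^2/2,z^3/3,\dots)$. Multiplication of $U$ by $\exp(\sum c_kz^k/k)$ is called a gauge transformation. It multiplies $\tau$ by $\exp(\sum c_kt_k)$ and leaves $\tau^\circ$ unchanged.

Let $\cT$ be the set of all $\tau(t;U)^\circ$, with the topology of coefficientwise convergence. Each gauge class contains exactly one $U$ with $\xi_0=1$. For this $U$ the $a_{ij}$ are polynomials in the coefficients of $\tau^\circ$, and conversely. Hence $\cT$ is homeomorphic to $\{U\,|\,\xi_0=1\}$.

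The \emph{Gaussian power series} is
\[
G(z)=\sum_{k\ge0}\zeta_kz^k,
\]
where the $\zeta_k$ are independent standard complex Gaussian variables. Almost surely it is holomorphic on $\D=\{|z|<1\}$.

\begin{defn}[\cite{P}]\label{pickrell}
Pickrell's measure is the law of the random point $U$ such that, for every $d$, the space $z^{d-1}\Span(\xi_0,\dots,\xi_{d-1})$ is distributed as the span of $d$ independent copies of $G$. We denote its image in $\cT$ by $\mu_\infty$.
\end{defn}

The span of $d$ independent Gaussian vectors in $\C^{d+k}$ has the unitarily invariant distribution. So the definition says that $A=(a_{ij})_{1\le i\le k,\,0\le j<d}$ has density proportional to $\det(1+A^*A)^{-k-d}$. These distributions are consistent as $k$ and $d$ vary \cite{P}.

\section{Embedding of the Jacobian to UGM}

A \emph{marked curve} is a compact Riemann surface $X$ of genus $g\ge1$ together with a holomorphic embedding of $\D$. We regard $\D$ as a subset of $X$ and denote the point $z=0$ by $o$.

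For a $(1,0)$-form $\alpha$ set $\|\alpha\|^2=\frac{i}{2\pi}\int\alpha\wedge\bar\alpha$. If $\alpha=a\,dz$ this is $\int|a|^2dA$, where $dA$ is Lebesgue measure divided by $\pi$. Let $\Omega$ be the space of holomorphic one forms on $X$. Take an orthonormal basis $\omega_1,\dots,\omega_g$ and write $\omega_i=\omega_i(z)dz$ on $\D$. The Bergman kernels of $X$ and $\D$ are
\[
K_X(z,w)=\sum_i\omega_i(z)\overline{\omega_i(w)},\qquad K_\D(z,w)=\frac1{(1-z\bar w)^2}.
\]
The Jacobian is $\Omega^*/H_1(X,{\mathbb Z})$. The dual norm on $\Omega^*$ is written $|v|$.

Let $M\in\Pic^g(X)$ satisfy $H^0(M(-o))=0$. Consider the meromorphic sections of $M$ with poles only at $o$. Their expansions in a local trivialization form a point $U(M)$ of the big cell, defined up to gauge. We use the following known formula \cite{Kr,SW,KNTY,N2}:
\begin{equation}\label{theta}
\tau(t;U(M))^\circ=\Big(e^{q(t)/2}\,\theta\big(e(M)+v(t)\big)\Big)^\circ .
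\end{equation}
Here $\theta$ is Riemann's theta function and $q$ is the quadratic form given by the regular part of the normalized fundamental form at $o$. The map $M\mapsto e(M)$ is the Abel isomorphism up to sign and translation. Finally $v(t)\in\Omega^*$ is the functional $\sum c_kz^{k-1}dz\mapsto\sum c_kt_k$. For an $(n,s)$-curve the right hand side of (\ref{theta}) equals the left hand side of (\ref{intro}), with $u$ an affine function of $e(M)$; see \cite[section 7]{N1}.

\begin{defn}
We denote by $\mu_X$ the law of $\tau(t;U(M))^\circ\in\cT$ when $M$ has the Haar distribution on $\Pic^g(X)$.
\end{defn}

The vectors $v(t)$ fill $\Omega^*$. So $\mu_X$ is also the average, over the complex KP flows, of any single solution attached to $X$.

\begin{theorem}\label{main}
Let $X_1,X_2,\dots$ be any sequence of marked curves.

\noindent
(i) A subsequence of $\mu_{X_m}$ converges weakly to a probability measure on $\cT$. Along any such subsequence, and for every $N$, the functions $\tau^\circ(t_1,\dots,t_N,0,\dots)$ converge in law in the space of entire functions on $\C^N$.

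\noindent
(ii) The measures $\mu_{X_m}$ converge to $\mu_\infty$ if and only if
\begin{equation}\label{cond}
K_{X_m}(z,z)\longrightarrow K_\D(z,z)\qquad\mbox{for every }z\in\D .
\end{equation}
\end{theorem}

We first rewrite the condition. Let $A^2$ be the space of square integrable holomorphic forms on $\D$, extended by zero to $X$. Let $\Delta_X(\alpha)$ be the $L^2$ distance from a $(1,0)$-form $\alpha$ to $\Omega$.

\begin{lemma}\label{bergman}
We have $K_X(z,z)\le K_\D(z,z)$. Condition (\ref{cond}) holds if and only if $\Delta_{X_m}(\alpha)\to0$ for all $\alpha\in A^2$, and it is enough to check this on a set spanning a dense subspace. In this case $K_{X_m}\to K_\D$ locally uniformly on $\D^2$.
\end{lemma}

\begin{proof}
The restriction $R:\Omega\to A^2$ is a contraction and $K_X$ is the kernel of $RR^*$. For $\alpha\in A^2$ we have $\Delta_X(\alpha)^2=\langle(1-RR^*)\alpha,\alpha\rangle$. For $\alpha=K_\D(z,w)dz$ this equals $K_\D(w,w)-K_X(w,w)$. These forms span a dense subspace of $A^2$, and $\Delta_X$ is a seminorm bounded by $\|\cdot\|$. This proves the inequality and the equivalence. Under (\ref{cond}) the operators $RR^*$ therefore tend strongly to $1$. The last assertion follows by Montel's theorem.
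\end{proof}

\section{Wave Functions}

From now on $M$ has the Haar distribution. Almost surely it is represented by a unique effective divisor $Z(M)$.

\begin{lemma}\label{dpp}
The points of $Z(M)$ in $\D$ form a determinantal process with kernel $K_X$. That is, their correlation functions with respect to $dA$ are $\det(K_X(z_i,z_j))$.
\end{lemma}

\begin{proof}
The Abel map $X^g\to\Pic^g(X)$ has degree $g!$ and Jacobian determinant $\det(\omega_i(p_j))$. Hence it sends the probability measure
\begin{equation}\label{density}
\frac1{g!}\,|\det(\omega_i(p_j))|^2
\end{equation}
on $X^g$ to the Haar measure. Since the $\omega_i$ are orthonormal, (\ref{density}) is determinantal with kernel $K_X$.
\end{proof}

For a function $\phi$ and a divisor $D=\sum n_pp$ we write $\phi(D)=\sum n_p\phi(p)$. The next inequality does not involve the genus.

\begin{lemma}\label{shift}
For a smooth function $\phi:X\to\C$ and $v\in\Omega^*$,
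\[
\E\,\big|\phi(Z(M+v))-\phi(Z(M))\big|^2\le4|v|^2\|\partial\phi\|^2 .
\]
\end{lemma}

\begin{proof}
Choose the orthonormal basis so that $v(\omega_i)=|v|\delta_{i1}$. The set of $M$ for which $Z(M)$ is not unique or not reduced is a proper analytic subset. It has real codimension at least two, so almost every segment $M+xv$, $0\le x\le1$, avoids it. Along such a segment the points $p_j$ of the divisor move smoothly and satisfy $\sum_j\omega_i(p_j)\dot p_j=|v|\delta_{i1}$. By Cramer's rule
\[
\sum_j\partial\phi(p_j)\dot p_j=|v|\,
\frac{\det(\partial\phi,\omega_2,\dots,\omega_g)}{\det(\omega_1,\omega_2,\dots,\omega_g)},
\]
where the forms are evaluated at $p_1,\dots,p_g$.

As in \cite{EZ}, the denominator cancels against (\ref{density}) when we take the mean square. The result is $|v|^2$ times the Gram determinant of $\partial\phi,\omega_2,\dots,\omega_g$, which is at most $|v|^2\|\partial\phi\|^2$. The same applies to $\bar\phi$, and $\|\partial\bar\phi\|=\|\partial\phi\|$ by Stokes' theorem. So $\frac{d}{dx}\phi(Z(M+xv))$ has $L^2$ norm at most $2|v|\|\partial\phi\|$ for every $x$. Integrating over $x$ proves the lemma.
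\end{proof}

Put $w_j=\tanh j$ for $j\ge1$. Fix a countable dense set $\cQ\subset\D$ containing $o$ and all the $w_j$. Let $\cD$ be the group of divisors of degree zero supported in $\cQ$. For $D\in\cD$ set $Z_D=Z(M(D))$, and let $F_D$ be the meromorphic function on $X$ with
\[
{\rm div}\,F_D=Z_D-Z_0-D
\]
whose leading Laurent coefficient at $o$ is $1$. This is the wave function in Miwa variables. It has three basic properties, the last two of which hold almost surely.

\begin{itemize}
\item[(W1)] For each $D'\in\cD$ the families $(Z_{D+D'})_D$ and $(Z_D)_D$ have the same law. This is the invariance of the Haar measure.

\item[(W2)] Let $E$ be a divisor on $\cQ$ of degree $d-1\ge0$. Then the $F_D$ with $D\le E$ span a space of dimension at most $d$. Indeed they lie in $H^0({\cal O}(Z_0+E))$, and $M(E)$ is non-special.

\item[(W3)] Trivialize $M$ near $o$ by its holomorphic section. Then $U(M)$ has $\xi_0=1$ and has the basis $F_{j(o-w_1)}=z^{-j}(1+O(z))$, $j\ge0$.
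\end{itemize}

For a meromorphic function $F\not\equiv0$ on $\D$ and $k\ge1$ put
\[
c_k(F,r)=\frac1{2\pi}\int_0^{2\pi}\log|F(re^{i\vartheta})|\,e^{-ik\vartheta}d\vartheta .
\]
The Poisson--Jensen formula says that, for $|z|<r$,
\begin{equation}\label{PJ}
F(z)={\rm const}\cdot\prod_{|p|<r}\Big(\frac{r(p-z)}{r^2-\bar pz}\Big)^{{\rm ord}_pF}
\exp\Big(2\sum_{k\ge1}c_k(F,r)\frac{z^k}{r^k}\Big).
\end{equation}
Thus the $c_k(F_D,r)$ contain all the influence of the zeros and poles outside $|z|<r$. For each $D$ fix $r_D<1$ such that $D$ is supported in $|z|<r_D$.

\begin{prop}\label{estimate}
There is a constant $C_D$, independent of the marked curve, such that for $k\ge1$ and $r_D\le r<1$
\[
\big(\E\,|c_k(F_D,r)|^2\big)^{1/2}\le C_D\,r^{-k}\,\Delta_X\big(1_{|z|\le r}\,z^{k-1}dz\big)\le C_D .
\]
\end{prop}

\begin{proof}
Let $\alpha=\chi z^{k-1}dz$, where $\chi$ is smooth, compactly supported in $\D$, and equal to $1$ on $|z|\le r$. By the Hodge decomposition $\alpha=\omega+\partial\phi$, with $\omega\in\Omega$, $\phi$ smooth and $\|\partial\phi\|=\Delta_X(\alpha)$.

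The integrable form $dF_D/F_D=2\partial\log|F_D|$ pairs to zero with $\omega$ by Stokes' theorem. Using $\partial_{\bar z}(1/z)=\pi\delta_0$ we get
\[
\Big\langle\frac{dF_D}{F_D},\alpha\Big\rangle=-\bar\phi({\rm div}\,F_D)
=\bar\phi(Z_0)-\bar\phi(Z_D)+\bar\phi(D).
\]
The function $\phi$ is harmonic on $|z|<r_D$, since $\partial\phi$ is holomorphic there. As $D$ has degree zero, the interior gradient estimate gives $|\phi(D)|\le C_D\|\partial\phi\|$.

By Abel's theorem $M(D)=M+v$, where $v(\omega')=\sum n_p\int_0^p\omega'$ for $\omega'\in\Omega$ and $D=\sum n_pp$. Lemma \ref{bergman} bounds $|v|$ in terms of $D$ alone. Hence, by Lemma \ref{shift}, the pairing has $L^2$ norm at most $C_D\Delta_X(\alpha)$.

Now let $\chi$ decrease to $1_{|z|\le r}$. By Stokes' theorem the pairing tends to $2r^kc_k(F_D,r)$, and Fatou's lemma gives the first inequality. The second follows from $\|1_{|z|\le r}z^{k-1}dz\|=r^k/\sqrt k$.
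\end{proof}

\section{Limits of Wave Functions}

A superscript $(m)$ refers to the curve $X_m$. Divisors on $\D$ are regarded as measures, with the vague topology.

\begin{prop}\label{limit}
Every sequence of marked curves has a subsequence for which, on a suitable probability space, the following hold almost surely for all $D\in\cD$.

\noindent
(a) $Z_D^{(m)}|_\D$ converges to an effective divisor $Z_D$ on $\D$ disjoint from $\cQ$.

\noindent
(b) $F_D^{(m)}$ converges, locally uniformly outside $Z_0$ and the support of $D$, to a meromorphic function $F_D$ on $\D$ with divisor $Z_D-Z_0-D$. Moreover $c_k(F_D^{(m)},r)\to c_k(F_D,r)$ for all $k$ and all rational $r\in[r_D,1)$.

\noindent
(c) The points $U^{(m)}$ of (W3) converge to $U=\Span\{F_{j(o-w_1)}\,|\,j\ge0\}$.

\noindent
The limits satisfy (W1) and (W2).
\end{prop}

\begin{proof}
By Lemmas \ref{bergman} and \ref{dpp} the intensity of $Z_D^{(m)}$ on $\D$ is at most $K_\D(z,z)dA$. So these random divisors are tight. Proposition \ref{estimate} bounds $\E\sum_kk^{-2}|c_k(F_D^{(m)},r)|^2$ uniformly in $m$. So the exponents in (\ref{PJ}) are tight as holomorphic functions on $|z|<r$.

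There are countably many pairs $(D,r)$ with $r$ rational. By the theorems of Prokhorov and Skorokhod we may assume that all these divisors and exponents converge almost surely. The limit divisors obey the same bound on the intensity. Hence they avoid $\cQ$ and all circles of rational radius. Now (b) follows from (\ref{PJ}).

In particular the Laurent coefficients of $F^{(m)}_{j(o-w_1)}=z^{-j}(1+O(z))$ converge. The normalized frame is obtained from this basis by a unitriangular change, so (c) follows. Properties (W1) and (W2) are preserved under limits.
\end{proof}

\noindent
{\it Proof of Theorem \ref{main} (i).}
The first assertion follows from Proposition \ref{limit} (c). For the second it is enough to prove tightness in the space of entire functions on $\C^N$.

Let $t\in\C^N$ be a unit vector. For $\omega=\sum c_kz^{k-1}dz\in\Omega$ we have $\|\omega\|^2\ge\sum|c_k|^2/k$. Hence $|v(t)|^2\le N$. Let $x_j$ be the zeros of $x\mapsto\tau^\circ(xt)$. The average of the translates of the theta divisor is the invariant form of the principal polarization. So by (\ref{theta}) the mean number of $x_j$ in $|x|<R$ is $|v(t)|^2R^2$. Therefore $S=\sum|x_j|^{-3}$ satisfies
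\[
\E\,S^{1/2}\le\E\sum_{|x_j|<1}|x_j|^{-3/2}+\Big(\E\sum_{|x_j|\ge1}|x_j|^{-3}\Big)^{1/2}\le C_N .
\]

Let $\tau_2$ be the quadratic part of $\tau^\circ$ on $\C^N$. Since $\tau^\circ$ has order at most two, Hadamard's factorization gives
\[
\log|\tau^\circ(xt)|\le{\rm Re}\,\tau_2(xt)+C|x|^3S .
\]
So the subharmonic function $\psi=\max(0,\log|\tau^\circ|-{\rm Re}\,\tau_2)$ has $\E\int\psi^{1/2}$ bounded on each ball, uniformly in $X$. A non-negative subharmonic function is bounded on a ball by a constant times its $L^{1/2}$ quasi-norm on the doubled ball. The coefficients of $\tau_2$ are tight by the first assertion. Montel's theorem now gives tightness. \qed

\section{Gaussian Power Series}

We use the following theorem.

\begin{theorem}[\cite{PV}]\label{PVthm}
The zeros of $G$ form a determinantal process on $\D$ with kernel $K_\D$ with respect to $dA$.
\end{theorem}

For $h$ holomorphic on $\D$ put $\epsilon_j(h)=(1-w_j^2)^{1/2}h(w_j)$. We say that $h$ has \emph{size} $\kappa\ge0$ if the empirical distribution of $\epsilon_1(h),\dots,\epsilon_J(h)$ tends to the law of $\kappa\zeta_0$ as $J\to\infty$.

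\begin{lemma}\label{gauss}
(i) Almost surely $G$ has size $1$.

\noindent
(ii) For each $k\ge1$, $c_k(G,r)\to0$ in probability as $r\to1$.

\noindent
(iii) $G/G(0)$ is almost surely a measurable function of the zeros of $G$.
\end{lemma}

\begin{proof}
The Gaussian sequence $\epsilon_j(G)$ has covariance $1/\cosh(i-j)$. It is stationary and mixing, so (i) follows from the ergodic theorem.

The variables $(1-r^2)^{1/2}G(re^{i\vartheta})$ are standard Gaussian. Their correlation at two distinct angles tends to zero as $r\to1$. So the covariance of the logarithms of their moduli is bounded and tends to zero. Since $\E\,c_k(G,r)=0$, dominated convergence gives (ii).

By (ii), the Taylor coefficients of $G/G(0)$ are the limits in probability of those of the finite product in (\ref{PJ}), normalized at $0$. This proves (iii), a version of which is in \cite{PV}.
\end{proof}

Put $b_p(z)=(p-z)/(1-\bar pz)$, and $b_D=\prod b_p^{n_p}$ for $D=\sum n_pp$. The next theorem recovers joint laws from the laws of single functions.

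\begin{theorem}\label{rigid}
Let $(G_D)_{D\in\cD}$ be random holomorphic functions on $\D$. For a divisor $E$ on $\cQ$ of degree $d-1\ge0$ put
\[
V_E=\Span\{\,b_PG_{E-P}\ |\ P\mbox{ effective on }\cQ,\ \deg P=d-1\,\}.
\]
Assume that

(1) each $G_D$ has the law of $G/G(0)$,

(2) the law of $(G_{D+D'})_D$ does not depend on $D'\in\cD$,

(3) $\dim V_E\le\deg E+1$ almost surely for every $E$.

\noindent
Then $V_E$ is distributed as the span of $d$ independent copies of $G$.
\end{theorem}

\begin{proof}
We identify a finite dimensional space of functions with the orthogonal projection onto it in the Bergman space of $|z|<1/2$. Convergence of spaces refers to the operator norm. By (2) the law of $V_E$ depends only on $d$, and we call it $\nu_d$. By (1), $\nu_1$ is the law of the line $\C G$. Write $V=V_E$ and $h_P=b_PG_{E-P}$.

\medskip\noindent
{\it Step 1. Imposing zeros.}
Almost surely no $G_D$ vanishes on $\cQ$. Let $p_1,\dots,p_d\in\cQ$ be distinct. For $P=\sum_{i\ne j}p_i$ the function $h_P$ vanishes at $p_i$ for $i\neq j$ and not at $p_j$. Together with (3) this shows that $\dim V=d$, and that the evaluations at $p_1,\dots,p_d$ are independent on $V$.

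Let $P$ be a sum of $l<d$ distinct points of $\cQ$. The subspace $V(-P)$ of functions vanishing on $P$ has dimension $d-l$ and contains $b_PV_{E-P}$. Hence
\begin{equation}\label{reduce}
V(-P)=b_PV_{E-P}.
\end{equation}

\medskip\noindent
{\it Step 2. The functionals $\epsilon_j$ are asymptotically Gaussian on $V$.}
Since $b_P(w_j)$ tends to a number of modulus one, Lemma \ref{gauss} (i) shows that almost surely every $h_P$ has positive size. Fix such a realization. Let $\rho_J$ be the empirical distribution of $\epsilon_1,\dots,\epsilon_J$ in $V^*$. The space $V$ has a basis of functions $h_P$. So the $\rho_J$ are tight, and any limit point $\rho$ has Gaussian coordinates with respect to that basis. Therefore
\[
H(h)=\int|\epsilon(h)|^2d\rho(\epsilon)
\]
is a finite Hermitian form, and $\hat\rho(h)=\int e^{2i{\rm Re}\,\epsilon(h)}d\rho(\epsilon)$ is real analytic on $V$. On every line $\C h_P$ we have
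\begin{equation}\label{char}
\hat\rho(h)=e^{-H(h)} .
\end{equation}

The union of these lines is dense in a non-empty open subset of $V$. To see this, let $P$ consist of $d-1$ distinct points. Any $h\in V$ close to $h_P$ has $d-1$ zeros close to $P$, and the evaluations at them are independent. Approximating these zeros by points of $\cQ$, we see from (\ref{reduce}) that $\C h$ is a limit of lines $\C h_{P'}$.

It follows that (\ref{char}) holds on all of $V$. It also follows that $H$ is determined by the sizes of the $h_P$, so the limit point is unique. Thus $\rho_J$ converges to the centered complex Gaussian measure $\rho$ with covariance $H$. In particular every $h\in V$ has size $H(h)^{1/2}$.

\medskip\noindent
{\it Step 3. Random subspaces of $V$.}
Let $l<d$. Choose $j_1,\dots,j_l$ uniformly in $\{1,\dots,J\}$, independently of each other and of $(G_D)$. Put $P_J=\sum_iw_{j_i}$. As $J\to\infty$, these points are distinct with probability tending to one. Also $b_{P_J}\to1$ in probability, uniformly on $|z|\le1/2$. By (\ref{reduce}),
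\begin{equation}\label{law}
\mbox{the law of }V(-P_J)\mbox{ tends to }\nu_{d-l}.
\end{equation}
On the other hand, given $V$, the space $V(-P_J)$ is the common kernel of $l$ independent samples from $\rho_J$.

We first show that the null space $V^0$ of $H$ is almost surely zero. Take $l=d-1$. If $V^0\ne0$, then $d-1$ independent samples from $\rho$ almost surely have common kernel $V^0$. So on this event the angle between the line $V(-P_J)$ and $V^0$ tends to zero in probability. Take a limit in law $(V^0,\Lambda)$ of the tight family $(V^0,V(-P_J))$. Then $\Lambda\subset V^0$ whenever $V^0\ne0$. By (\ref{law}) the line $\Lambda$ has law $\nu_1$, so it is spanned by a function of positive size. But the elements of $V^0$ have size zero. Hence $V^0=0$ almost surely.

So $H$ is a Hermitian inner product, and the common kernel of $l$ samples from $\rho$ is a uniformly distributed subspace of $(V,H)$. From (\ref{law}) we conclude that
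\begin{equation}\label{uniform}
\mbox{a uniform $k$-dimensional subspace of $(V,H)$ has law $\nu_k$}\quad(1\le k\le d).
\end{equation}

\medskip\noindent
{\it Step 4. Large dimension.}
Now let $V$ have law $\nu_N$ with $N\ge d$, and let $h$ be a uniform unit vector of $(V,H)$. By (\ref{uniform}) the line $\C h$ is distributed as $\C G$. Both $h$ and $G$ have size one, and their laws are invariant under multiplication by phases. Hence $h$ has the law of $G$.

Let $\ell$ be a finite linear combination of Taylor coefficients at $0$. Put $\kappa=\E|\ell(G)|^2$ and $T=\|\ell|_V\|^2/N$, where the norm is dual to $H$. The second and fourth moments of the uniform measure on the sphere give
\[
\kappa=\E|\ell(h)|^2=\E\,T,\qquad 2\kappa^2=\E|\ell(h)|^4=\frac{2N}{N+1}\,\E\,T^2 .
\]
Thus $T$ has mean $\kappa$ and variance $\kappa^2/N$.

Given $V$, take $d$ independent standard Gaussian vectors of $(V,H)$ and divide them by $\sqrt N$. Call the results $h_1,\dots,h_d$. The conditional variance of $\ell(h_i)$ is $T$, which tends to $\kappa$ in probability as $N\to\infty$. This holds for every $\ell$. So the Taylor coefficients of $h_1,\dots,h_d$ converge jointly in law to those of $d$ independent copies of $G$.

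Let $A_1$ be the matrix of their first $d$ coefficients and $A_2$ that of the next $k$. The invertibility of $A_1$ and the matrix $A_2A_1^{-1}$ depend only on $\Span(h_1,\dots,h_d)$. By (\ref{uniform}) this span has law $\nu_d$ for every $N$. Letting $N\to\infty$, we find that under $\nu_d$ the matrix $A_2A_1^{-1}$ is almost surely defined and has the same law as for $d$ independent copies of $G$. Since $k$ is arbitrary, the theorem follows.
\end{proof}

\section{Tau Function in the Limit}

{\it Proof of Theorem \ref{main} (ii).}
Assume (\ref{cond}). It is enough to show that $\tau(t;U)^\circ$ has law $\mu_\infty$ for every limit $U$ in Proposition \ref{limit}.

By Lemmas \ref{bergman} and \ref{dpp} the correlation functions of $Z_D^{(m)}$ converge locally uniformly to $\det(K_\D(z_i,z_j))$. They are bounded by $\prod K_\D(z_i,z_i)$, so the Laplace functionals converge too. By Theorem \ref{PVthm} each $Z_D$ is distributed as the zeros of $G$. Let $G_D$ be the function attached to $Z_D$ by Lemma \ref{gauss} (iii). The family $(G_D)$ satisfies assumption (1) of Theorem \ref{rigid}. It satisfies (2) by (W1).

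The function $F_Db_DG_0/G_D$ has no zeros or poles on $\D$. Write it as $\exp(\sum_{k\ge0}\gamma_kz^k)$. For $k\ge1$,
\[
\tfrac12\gamma_kr^k=c_k(F_D,r)+c_k(b_D,r)+c_k(G_0,r)-c_k(G_D,r).
\]
Let $r\to1$ through rational values. The second term tends to zero because $|b_D|=1$ on the unit circle. The last two tend to zero in probability by Lemma \ref{gauss} (ii). For the first, recall that $\Delta_{X_m}(1_\D z^{k-1}dz)\to0$ by Lemma \ref{bergman}. So Proposition \ref{estimate} and Fatou's lemma give
\[
\big(\E|c_k(F_D,r)|^2\big)^{1/2}\le C_Dr^{-k}\,\big\|1_{r<|z|<1}\,z^{k-1}dz\big\|\longrightarrow0 .
\]
Hence $\gamma_k=0$ almost surely for all $k\ge1$. That is,
\begin{equation}\label{ratio}
F_D={\rm const}\cdot\frac{G_D}{b_DG_0}.
\end{equation}

Assumption (3) of Theorem \ref{rigid} now follows from (W2). Take $E=(d-1)o$, so that $b_E=\pm z^{d-1}$. By (\ref{ratio}) the functions $G_0F_{j(o-w_1)}$, $0\le j<d$, form a basis of $z^{1-d}V_E$. They span the same space as the first $d$ vectors of the normalized frame of $G_0U$. By Theorem \ref{rigid} and Definition \ref{pickrell}, the law of $G_0U$ is Pickrell's measure. Since $U$ and $G_0U$ are gauge equivalent, $\tau(t;U)^\circ$ has law $\mu_\infty$.

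Conversely, assume $\mu_{X_m}\to\mu_\infty$. Take any subsequence as in Proposition \ref{limit} along which $K_{X_m}$ converges locally uniformly to some kernel $K$. The intensity of $Z_0$ is then at most $K(z,z)dA$. The second vector of the normalized frame of $U$ is $F_{o-w_1}$ plus a constant. So its poles in $\D\setminus\{0\}$ lie in $Z_0$.

By assumption this vector is distributed, up to an additive constant, as $\xi_1/\xi_0$ under Pickrell's measure. Under that measure $\xi_0$ has the law of $G/G(0)$. Moreover $z\xi_0$ and $z\xi_1$ have no common zero, because two independent copies of $G$ have none. So the poles have intensity $K_\D(z,z)dA$. Hence $K(z,z)\ge K_\D(z,z)$, and equality holds by Lemma \ref{bergman}. This proves (\ref{cond}). \qed

\section{Applications}

We verify (\ref{cond}) for two classes of curves and then draw some consequences. For $(n,s)$-curves we use the local coordinate of \cite{N1}, for which $x=z^{-n}$ and $y=z^{-s}(1+O(z))$.

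\begin{theorem}\label{nsthm}
There is an absolute constant $\delta>0$ such that the curves (\ref{ns}) are non-singular, and (\ref{intro}) holds along every sequence of them with $n\to\infty$.
\end{theorem}

\begin{proof}
Write (\ref{ns}) as $f=y^n-x^s-1-\sum\lambda_{ij}x^iy^j=0$ and put $R=\max(1,|x^s|,|y^n|)$. If $ni+sj\le ns$ then $|x^iy^j|\le R$. So on the curve each of
\[
y^n-x^s-1,\qquad yf_y/n-y^n,\qquad xf_x/s+x^s
\]
has modulus at most $\delta R$. For small $\delta$ the first bound gives $\max(|x^s|,|y^n|)\ge R/3$. Therefore at each affine point
\begin{equation}\label{grad}
|yf_y|\ge nR/4\qquad\mbox{or}\qquad|xf_x|\ge sR/4 .
\end{equation}
In particular the curve is non-singular.

Put $x=z^{-n}$ and $y=z^{-s}e^{\varphi/n}$. The equation becomes
\[
e^\varphi=1+z^{ns}+\sum\lambda_{ij}z^{ns-ni-sj}e^{j\varphi/n}.
\]
Let $r=\delta^{1/(ns)}$. By the contraction principle there is a holomorphic solution $\varphi=O(\delta)$ on $|z|<r$, with an absolute implied constant. Since $n,s$ are coprime, the $n$ values of $z$ over a given $x$ give distinct values of $y$. So $z$ identifies the disc $|z|<r$ with the part $|x^s|>1/\delta$ of $X$. We mark $X$ by the coordinate $z/r$. As $r\to1$, this rescaling does not affect the limit.

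For $i,j\ge1$ with $k=ns-ni-sj>0$ the form
\[
\eta_k=x^{i-1}y^{j-1}\frac{dx}{f_y}=-x^{i-1}y^{j-1}\frac{dy}{f_x}
\]
is holomorphic. The integers $k$ so obtained are the gaps at $\infty$, which include $1,\dots,n-1$. By (\ref{grad}), at each affine point
\[
|\eta_k|\le\frac4n|x|^{i-1}|dx|\qquad\mbox{or}\qquad|\eta_k|\le\frac4s|y|^{j-1}|dy| .
\]
Outside the disc $|x^s|$ and $|y^n|$ are at most $2/\delta$. The functions $x$ and $y$ have degrees $n$ and $s$. So the squared norm of $\eta_k$ outside the disc is $O(\delta^{-2}/n)$.

On the disc we have
\[
\eta_k=-z^{k-1}e^{\beta_k\varphi}h\,dz,\qquad \beta_k=\frac jn\in[0,1],\qquad h=\frac{nx^s}{yf_y}=1+O(\delta).
\]
Given any subsequence, pass to a further one along which $\varphi$, $h$ and all $\beta_k$ converge, and use the same letters for the limits. By dominated convergence the restriction of $-\eta_k$ to the marked disc tends in $A^2$ to $T(z^{k-1}dz)$, where
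\[
T=\sum_{l\ge0}\frac{h\varphi^l}{l!}\,\beta^l
\]
and $\beta$ is the diagonal operator with entries $\beta_k$. Hence $\Delta_{X_m}(T(z^{k-1}dz))\to0$ for all $k$. We have $\|T-1\|=O(\delta)$, so $T$ is invertible for small $\delta$. Thus these forms span a dense subspace of $A^2$. Lemma \ref{bergman} gives (\ref{cond}), and Theorem \ref{main} applies.
\end{proof}

The assumption $n\to\infty$ cannot be dropped. The left hand side of (\ref{intro}) does not depend on $t_n$ \cite{N1}, while the right hand side depends on every variable.

Next let $X$ be a compact hyperbolic surface. A unit tangent vector at $p\in X$ determines a covering $\pi:\D\to X$ with $\pi(0)=p$. It is injective on $|z|<r_p=\tanh({\rm inj}(p)/2)$, where ${\rm inj}$ is the injectivity radius. We mark $X$ by $z\mapsto\pi(r_pz)$.

\begin{theorem}\label{hyp}
Let $X_m$ be compact hyperbolic surfaces whose injectivity radii are bounded below. Suppose that for each $R$ the proportion of the area on which ${\rm inj}<R$ tends to zero. Mark $X_m$ at a uniformly distributed unit tangent vector. Then $\mu_{X_m}\to\mu_\infty$ in probability. The same conclusion holds for Weil--Petersson random surfaces of genus $g\to\infty$.
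\end{theorem}

\begin{proof}
We follow the proof of Kazhdan's theorem in \cite{Mc}. Define a function $\kappa$ on $X$ by $(\pi^*K_X)(z,z)=\kappa(\pi(z))K_\D(z,z)$. The Bergman density has total mass $g$ and $X$ has area $4\pi(g-1)$. So the mean of $\kappa$ is $g/(g-1)\ge1$. By Lemma \ref{bergman}, $\kappa(p)\le r_p^{-2}$. Thus $\kappa$ is uniformly bounded, and $\kappa\le1+o(1)$ outside a set of relative area $o(1)$. It follows that the mean of $|\kappa-1|$ tends to zero.

For fixed $z$ the point $\pi(z)$ is uniformly distributed on $X_m$. Hence $\kappa(\pi(z))\to1$ in probability. The convergence is locally uniform in $z$, since the kernels $\pi^*K_{X_m}$ form a normal family. Also $r_p\to1$ in probability. So every subsequence has a further subsequence along which (\ref{cond}) holds almost surely, and Theorem \ref{main} applies.

For Weil--Petersson random surfaces, Mirzakhani \cite[section 4]{Mi} proved that the assumption on the area holds in probability. She also proved that the systole is less than $\varepsilon$ with probability $O(\varepsilon^2)$, uniformly in large $g$. Apply the first part on the complementary event and let $\varepsilon\to0$.
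\end{proof}

The limit law of any coefficient can be read from (\ref{intro}). We give the first one. For an $(n,s)$-curve it concerns $\qh_{11}-\wp_{11}(u)$, where $\wp_{11}=-\partial_{u_1}^2\log\sigma$.

\begin{cor}
Under (\ref{cond}), $\partial_1^2\log\tau(0)$ converges in law to
\[
(1+|a|^2)^{1/2}(b+c)-a^2,
\]
where $a,b,c\in\C$ are independent, with densities $(1+|a|^2)^{-2}$, $2(1+|b|^2)^{-3}$ and $2(1+|c|^2)^{-3}$ with respect to $dA$.
\end{cor}

\begin{proof}
We have $\partial_1^2\log\tau(0)=a_{20}-a_{11}-a_{10}^2$. Put $a=a_{10}$, $a_{20}=(1+|a|^2)^{1/2}b$ and $a_{11}=-(1+|a|^2)^{1/2}c$. For the $2\times2$ corner $A$,
\[
\det(1+A^*A)=(1+|a|^2)\Big(|a_{21}+\bar abc|^2+(1+|b|^2)(1+|c|^2)\Big).
\]
Integrating $\det(1+A^*A)^{-4}$ over $a_{21}$ gives the stated densities.
\end{proof}

\begin{cor}
Assume (\ref{cond}). Let $\tau$ be any formal tau function of the KP-hierarchy with $\tau(0)\ne0$, and let ${\cal N}$ be a neighborhood of $\tau^\circ$ in $\cT$. Then the proportion of the Jacobian of $X_m$ on which (\ref{theta}) belongs to ${\cal N}$ has a positive lower limit.
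\end{cor}

\begin{proof}
Every corner of $(a_{ij})$ has a positive density under Pickrell's measure. So $\mu_\infty$ gives positive mass to every non-empty open subset of $\cT$. The assertion follows from Theorem \ref{main}.
\end{proof}

\end{document}
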